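\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\nat}{\mathsf{nat}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\assoc}{\mathsf{assoc}}
\newcommand{\homm}{\mathsf{hom}}
\newcommand{\obb}{\mathsf{Ob}}
\newcommand{\cocone}{\mathsf{Cocone}}
\newcommand{\postcomp}{\mathsf{postcomp}}
\newcommand{\act}{\mathbin{\triangleright}}

\begin{document}

\title{On Transposing Cocones along Wild Adjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hart's theorem that a $2$-coherent left adjoint between
wild categories preserves graph-indexed colimits. We relate the cocones on the
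two sides of the adjunction by one equation for each vertex and one for each
edge. These equations have a unique solution for either cocone in terms of the
other. For cocones obtained by post-composition, a single path induction turns
the edge equation into the $2$-coherence condition. The theorem then follows by
two-out-of-three. The argument never computes with the inverse of the
hom-equivalence. Like the original, it takes place in Martin-L\"of type theory
with function extensionality.
\end{abstract}

\maketitle

\section{Introduction}

The principle that \emph{left adjoints preserve colimits (LAPC)} needs care in
homotopy type theory (HoTT). Categories such as that of pointed types are
usually handled there as \emph{wild categories}, whose hom types are arbitrary
types and whose laws come with no coherence. Hart has shown that \emph{LAPC} is
false at this level of generality~\cite[Example 5.6]{Hart}. His main theorem
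restores it under one additional hypothesis, a commuting hexagon called
\emph{$2$-coherence}~\cite[Theorem 5.4]{Hart} (see also~\cite{HartCSL}). He
applies the theorem to suspensions, joins, and modalities. We reprove it, with
the same hypotheses and in the same type theory, by an argument that contains
almost no path algebra.

\subsection{Motivation}

Let $L \dashv R$ have hom-equivalence $\psi$, and let $C$ be a colimit of a
diagram $F$. The proof in~\cite{Hart}, which is the only earlier one we know of,
forms the composite equivalence
\[
\homm(L(C),Y) \simeq \homm(C,R(Y)) \simeq \cocone(F,R(Y)) \simeq \cocone(L(F),Y)
\]
and identifies it with post-composition. The last factor is built from
$\psi^{-1}$, and this accounts for most of the work. One first constructs a
naturality witness for $\psi^{-1}$. One then proves an exchange law relating it
to the witness for $\psi$, using the triangle identity of
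$\psi$~\cite[Lemma 4.7]{Hart}. Next, the structure identity principle for limits
reduces the problem to an equation between paths, which is rewritten to an
octagon. Finally, $\psi^{-1}$ is removed from the octagon to reach the hexagon.
Along the way, naturality of homotopies is invoked six times.

Neither the hexagon nor the post-composition map mentions $\psi^{-1}$, however.
It is therefore natural to look for a proof that leaves $\psi^{-1}$ out from the
start.

\subsection{Contributions}

We give such a proof in Section~\ref{sec:main}. We treat transposition of
cocones as a \emph{relation}, and we check two independent facts about it.
\begin{enumerate}
\item The relation is one-to-one. This uses that $\psi$ is an equivalence and
involves no computation with paths.
\item The cocones induced by $h$ and by $\psi(h)$ are related. This is the
hexagon, after one path induction, and does not use that $\psi$ is an
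equivalence.
\end{enumerate}
The naturality witness for $\psi^{-1}$, the exchange law, and the octagon have no
counterpart in this argument. Nor do we have to construct a path between cocones,
since the only two triangles of functions that we need commute by definition.

We take only definitions from~\cite{Hart}. The results that we quote are the
elementary facts about equivalences listed in Section~\ref{sec:background}.

\section{Additional related work}

\subsection{Cocones and adjunctions}

For ordinary categories, proving \emph{LAPC} or its dual by transposing (co)cones
is classical~\cite[Section V.5]{CWM}. In HoTT, the proof that truncations
preserve pushouts already compares two post-composition maps by
two-out-of-three~\cite[Section 7.4]{Book}, and our last step follows that
pattern. The type of cocones we use is an instance of the graph-indexed limits of
Avigad, Kapulkin, and Lumsdaine~\cite{AKL}. Hart and Favonia review the theorem
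in their study of colimits in coslices~\cite[Appendix B]{HF}.

\subsection{Equivalences as relations}

It is well known that an equivalence can be presented as a one-to-one
correspondence~\cite[Exercise 4.2]{Book}. Such presentations are used
systematically in the span-equivalences of Kapulkin and Lumsdaine~\cite{KL} and,
in a related form, in univalent parametricity~\cite{TTS}. De Jong~\cite{deJong}
explains the general practice of avoiding explicit inverses by means of
contractible families and two-out-of-three. None of these techniques is new here.
Our contribution is the observation that they reduce Hart's theorem directly to
its hypothesis.

\section{Background on type theory}\label{sec:background}

We work in Martin-L\"of type theory with function extensionality and follow the
notation of~\cite{Book}. Univalence is not assumed. Paths are concatenated in
diagrammatic order, and $\cdot$ associates to the left. We freely reassociate
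iterated $\Sigma$-types and swap their independent components. We need five
standard facts.
\begin{enumerate}
\item[(F1)] Identity functions are equivalences. So are $p \cdot {-}$ and
${-} \cdot p$ for a path $p$, and so is
$\ap_{\varphi} : (a = a') \to (\varphi(a) = \varphi(a'))$ for an equivalence
$\varphi$~\cite[Example 2.4.8, Theorem 2.11.1]{Book}.
\item[(F2)] If two of $\varphi$, $\chi$, and $\chi \circ \varphi$ are
equivalences, then so is the third~\cite[Theorem 4.7.1]{Book}.
\item[(F3)] Each fiber $\sum_a (\varphi(a) = b)$ of an equivalence $\varphi$ is
contractible~\cite[Theorem 4.2.6]{Book}. By inverting paths, so is
$\sum_a (b = \varphi(a))$, which we also call a fiber.
\item[(F4)] If $B(a)$ is contractible for each $a : A$, then $\prod_a B(a)$ is
contractible and the projection $\sum_a B(a) \to A$ is an
equivalence~\cite[Lemmas 3.11.6 and 3.11.9]{Book}. In particular, if $A$ is
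contractible too, then so is $\sum_a B(a)$.
\item[(F5)] There is an equivalence
$\sum_{s : \prod_i A_i} \prod_i B_i(s_i) \simeq \prod_i \sum_{a : A_i} B_i(a)$~\cite[Theorem 2.15.7]{Book}.
\end{enumerate}

\section{Wild category theory}

We recall the definitions of~\cite[Section 4]{Hart}.

\begin{defi}
A \emph{wild category} $\cC$ has a type $\obb(\cC)$ of objects, types
$\homm_{\cC}(A,B)$ of morphisms, identities, and composition, together with paths
for the unit laws and paths
\[
\assoc(h,s,f) : (h \circ s) \circ f = h \circ (s \circ f).
\]
A \emph{functor} $L : \cC \to \cD$ acts on objects and on morphisms, preserves
identities up to given paths, and comes with paths
\[
L_{\circ}(s,f) : L(s) \circ L(f) = L(s \circ f).
\]
\end{defi}

\begin{defi}
An \emph{adjunction} $L \dashv R$ between functors $L : \cC \to \cD$ and
$R : \cD \to \cC$ consists of equivalences
$\psi : \homm_{\cD}(L(A),Y) \simeq \homm_{\cC}(A,R(Y))$ and witnesses of their
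naturality in $Y$ and in $A$. We use only the latter, which are paths
\[
\nat(f,h) : \psi(h) \circ f = \psi(h \circ L(f))
\]
for $f : \homm_{\cC}(A,B)$ and $h : \homm_{\cD}(L(B),Y)$.
\end{defi}

\subsection*{Cocones}

A \emph{graph} $\Gamma$ has a type $\Gamma_0$ of vertices and a type
$\Gamma_1(i,j)$ of edges for all $i,j : \Gamma_0$. These types are arbitrary. A
\emph{diagram} $F$ of shape $\Gamma$ in $\cC$ assigns an object $F_i$ to each
vertex and a morphism $F_g : \homm_{\cC}(F_i,F_j)$ to each edge
$g : \Gamma_1(i,j)$. From now on, $g$ always denotes an edge from $i$ to $j$, and
$\prod_g$ abbreviates $\prod_{j,i : \Gamma_0}\prod_{g : \Gamma_1(i,j)}$. The
cocones under $F$ on an object $X$ form the type
\[
\cocone(F,X) \ \coloneqq \
\sum_{v : \prod_i \homm_{\cC}(F_i,X)} \ \prod_g \ (v_j \circ F_g = v_i).
\]

A commuting triangle $\kappa : s \circ f = t$ can be post-composed with a
morphism $h$ or mapped by a functor $L$:
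\begin{align*}
h \act \kappa &\ \coloneqq \ \assoc(h,s,f) \cdot \ap_{h \circ {-}}(\kappa)
  && : \ (h \circ s) \circ f = h \circ t, \\
L(\kappa) &\ \coloneqq \ L_{\circ}(s,f) \cdot \ap_L(\kappa)
  && : \ L(s) \circ L(f) = L(t).
\end{align*}
Thus a cocone $\cK \coloneqq (r,K) : \cocone(F,C)$ has an image
\[
L(\cK) \ \coloneqq \ (\lambda i.\,L(r_i),\ \lambda g.\,L(K_g))
\ : \ \cocone(L(F),L(C)).
\]

\begin{defi}[{\cite[Definition 5.1]{Hart}}]
The cocone $\cK$ is \emph{colimiting} if the function
\begin{align*}
&\postcomp_{\cK} \ : \ \homm_{\cC}(C,X) \to \cocone(F,X) \\
&\postcomp_{\cK}(h) \ \coloneqq \ (\lambda i.\,h \circ r_i,\ \lambda g.\,h \act K_g)
\end{align*}
is an equivalence for each $X : \obb(\cC)$.
\end{defi}

\section{Proving \emph{LAPC} by transposition}\label{sec:main}

Fix an adjunction $L \dashv R$, where $L : \cC \to \cD$.

\begin{defi}[{\cite[Definition 5.2]{Hart}}]
We call $L$ \emph{$2$-coherent} if, whenever $f : \homm_{\cC}(W,Z)$,
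$s : \homm_{\cC}(Z,X)$, and $h : \homm_{\cD}(L(X),Y)$, the following two paths
from $(\psi(h) \circ s) \circ f$ to $\psi(h \circ L(s \circ f))$ are equal:
\begin{equation}\label{eq:coh}\tag{\texttt{2-coh}}
\begin{aligned}
&\assoc(\psi(h),s,f) \cdot \nat(s \circ f,h) \\
&\quad = \ \ap_{{-} \circ f}(\nat(s,h)) \cdot \nat(f,h \circ L(s)) \\
&\qquad\quad {} \cdot \ap_{\psi}(\assoc(h,L(s),L(f)))
   \cdot \ap_{\psi}(\ap_{h \circ {-}}(L_{\circ}(s,f))).
\end{aligned}
\end{equation}
\end{defi}

\begin{thm}[Hart]\label{thm:main}
Suppose that $L$ is $2$-coherent. For every graph $\Gamma$, diagram $F$ of shape
$\Gamma$ in $\cC$, and colimiting cocone $\cK \coloneqq (r,K) : \cocone(F,C)$,
the cocone $L(\cK)$ is colimiting.
\end{thm}

\begin{proof}
Let $Y : \obb(\cD)$. Define $M$, the type of \emph{transposed pairs}, as the type
of tuples consisting of two cocones
\[
(u,p) : \cocone(L(F),Y), \qquad (v,q) : \cocone(F,R(Y))
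\]
and two families $e : \prod_i V_i$ and $d : \prod_g E_g$, where
\begin{align*}
V_i &\ \coloneqq \ \bigl(v_i = \psi(u_i)\bigr), \\
E_g &\ \coloneqq \ \bigl(q_g \cdot e_i
   = \ap_{{-} \circ F_g}(e_j) \cdot \nat(F_g,u_j) \cdot \ap_{\psi}(p_g)\bigr).
\end{align*}
Both sides of $E_g$ are paths from $v_j \circ F_g$ to $\psi(u_i)$. Let
$\pi_{\cD}$ and $\pi_{\cC}$ be the projections from $M$ onto $(u,p)$ and $(v,q)$,
respectively. We show that both are equivalences and then construct a function
$m$ making the following diagram commute:
\[
\begin{tikzcd}[column sep = large, row sep = large]
& {\homm_{\cD}(L(C),Y)}
  \arrow[dl, "{\postcomp_{L(\cK)}}"']
  \arrow[d, dashed, "m"]
  \arrow[dr, "{\postcomp_{\cK} \circ \psi}"] & \\
{\cocone(L(F),Y)}
& M \arrow[l, "{\pi_{\cD}}"] \arrow[r, "{\pi_{\cC}}"']
& {\cocone(F,R(Y))}
\end{tikzcd}
\]

\emph{Step 1: each cocone determines the rest of the tuple.}
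Fix one of the two cocones. The remaining components of the tuple consist of
vertex data followed by edge data. If $(u,p)$ is fixed, these are $(v,e)$ and
$(q,d)$. If $(v,q)$ is fixed, they are $(u,e)$ and $(p,d)$. By (F5), their types
are equivalent to the following:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\text{fixed cocone} & \text{vertex data} & \text{edge data, given the vertex data} \\ \hline
(u,p) & \prod_i \sum_{v_i} V_i & \prod_g \sum_{q_g} E_g \\
(v,q) & \prod_i \sum_{u_i} V_i & \prod_g \sum_{p_g} E_g
\end{array}
\]
The $\Sigma$-types in the first row are fibers of the identity function and of
${-} \cdot e_i$. Those in the second row are fibers of $\psi$ and of
$c \cdot \ap_{\psi}({-})$, where the path
$c \coloneqq \ap_{{-} \circ F_g}(e_j) \cdot \nat(F_g,u_j)$ is determined by the
vertex data. These four functions are equivalences, by the hypothesis on $\psi$,
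(F1), and (F2). By (F3) and (F4), all four entries of the table are contractible.
In either case, then, the remaining components form a contractible type, and so
$\pi_{\cD}$ and $\pi_{\cC}$ are equivalences by (F4).

\emph{Step 2: the cocones induced by $h$ and $\psi(h)$ form a transposed pair.}
Given $h : \homm_{\cD}(L(C),Y)$, define $m(h)$ by taking
\[
(u,p) \coloneqq \postcomp_{L(\cK)}(h), \qquad
(v,q) \coloneqq \postcomp_{\cK}(\psi(h)), \qquad
e_i \coloneqq \nat(r_i,h).
\]
It remains to supply $d_g : E_g$. With these choices, $E_g$ is the instance
$(f,s,t,\kappa) \coloneqq (F_g,r_j,r_i,K_g)$ of the equation
\begin{equation}\label{eq:tri}\tag{\texttt{tri}}
\begin{aligned}
&(\psi(h) \act \kappa) \cdot \nat(t,h) \\
&\quad = \ \ap_{{-} \circ f}(\nat(s,h)) \cdot \nat(f,h \circ L(s))
   \cdot \ap_{\psi}(h \act L(\kappa)).
\end{aligned}
\end{equation}
We prove \eqref{eq:tri} for all $f : \homm_{\cC}(W,Z)$, $s : \homm_{\cC}(Z,C)$,
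$t : \homm_{\cC}(W,C)$, and $\kappa : s \circ f = t$. Since $t$ is now a
variable, path induction lets us assume that $t \equiv s \circ f$ and
$\kappa \equiv \refl$. The equation then unfolds to
\begin{align*}
&\assoc(\psi(h),s,f) \cdot \refl \cdot \nat(s \circ f,h) \\
&\quad = \ \ap_{{-} \circ f}(\nat(s,h)) \cdot \nat(f,h \circ L(s)) \\
&\qquad\quad {} \cdot \ap_{\psi}\bigl(\assoc(h,L(s),L(f))
   \cdot \ap_{h \circ {-}}(L_{\circ}(s,f) \cdot \refl)\bigr).
\end{align*}
Once we delete the two occurrences of $\refl$ and distribute $\ap_{\psi}$ over
the concatenation, this is \eqref{eq:coh}.

\emph{Step 3: two-out-of-three.}
Both triangles of the diagram commute by the definition of $m$. As $\cK$ is
colimiting, $\pi_{\cC} \circ m \equiv \postcomp_{\cK} \circ \psi$ is an
equivalence. By Step 1 and (F2), so is $m$, and hence so is
$\pi_{\cD} \circ m \equiv \postcomp_{L(\cK)}$.
\end{proof}

\begin{note}
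Steps 1 and 2 apply to any cocone $\cK$, and Step 3 can be run in either
direction. For $2$-coherent $L$ and each object $Y$, it follows that
$\postcomp_{L(\cK)}$ is an equivalence at $Y$ if and only if $\postcomp_{\cK}$ is
an equivalence at $R(Y)$.
\end{note}

\section{Conclusion and future work}

We proved that $2$-coherent left adjoints preserve colimits by lifting both
post-composition maps to the type of transposed pairs of cocones. The proof also
accounts for the form of the hypothesis. Equation \eqref{eq:tri} says that
transposition respects post-composition of commuting triangles, and
\eqref{eq:coh} is its instance at the triangle $\refl : s \circ f = s \circ f$.

Because the statement is unchanged, Theorem~\ref{thm:main} can be used as it
stands in the applications of~\cite[Sections 6 and 7]{Hart}. Those applications
still require Hart's verifications of $2$-coherence for the particular functors,
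which we have not revisited. Unlike the original proof, ours has not been
mechanized, and doing so would be a natural next step.

\end{document}
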